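# The sharp dimensional loss in the many-body adiabatic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a gapped spin system in dimension $d$, driven at rate $\varepsilon$ along a path of regularity order $k$. The adiabatic theorem of Bachmann, De Roeck and Fraas bounds the local diabatic error by $\varepsilon^{k-d}$, whereas the error for a single spin is $\varepsilon^k$. For ground states and low-lying bands we improve the bound to $\varepsilon^{k-d/2}$. For spatial averages in a narrow band we obtain $\varepsilon^k+\varepsilon^{2k-d}$, and for a stable ground state we obtain $\varepsilon^k$. Explicit models show that these exponents are optimal. In particular, uniformly gapped linear interpolation of ground states is always locally adiabatic in one dimension, and need not be in any higher dimension.

## 1. Setting and results

### 1.1 Setting

Let $\Lambda$ be a finite metric space with a finite-dimensional Hilbert space at each site. Write $\Lambda(x,r)$ and $\Lambda(X,r)$ for the closed $r$-neighbourhoods of a site and of a set. Assume $|\Lambda(x,r)|\le\kappa(1+r)^d$.

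Fix an integer $k\ge1$. Let $H_s=\sum_{Z\subset\Lambda}\Phi_s(Z)$ for $s\in[0,1]$, where $\Phi_s(Z)$ is self-adjoint and supported in $Z$. We assume:

* **(H1)** $\Phi$ is $C^{k+1}$ in $s$, and $\sum_{Z\ni x}e^{\mu\operatorname{diam}Z}\|\Phi^{(i)}_s(Z)\|\le J$ for all $x$, $s$ and $0\le i\le k+1$, with $\mu>0$.
* **(H2)** The spectrum of $H_s$ is $\Sigma^1_s\cup\Sigma^2_s$ with $\operatorname{dist}(\Sigma^1_s,\Sigma^2_s)\ge\gamma>0$. The spectral projection $P_s$ of the *patch* $\Sigma_s^1$ is continuous, hence $C^{k+1}$.
* **(H3)** $\Phi_0^{(i)}=0$ for $1\le i<k$. For $k=1$ this is no condition.

Let $l=l(s)$ be the largest integer in $\{1,\dots,k\}$ such that $\Phi^{(i)}_s=0$ for $1\le i<l$. Thus $l\ge1$ always, and $l=k$ once the driving has stopped. Put
$$\nu=1+\gamma^{-1}\sup_s\big(\max\Sigma^1_s-\min\operatorname{spec}H_s\big).$$
For a ground state space of any degeneracy, $\nu=1$. Call the patch *narrow* if $\operatorname{diam}\Sigma_s^1\le\gamma/2$ for all $s$.

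For $0<\varepsilon\le1$, let $\psi$ solve $i\varepsilon\psi'=H_s\psi$, starting from a unit vector $\psi_0\in\operatorname{Ran}P_0$. Write $\langle O\rangle_\psi=\langle\psi,O\psi\rangle$. Constants $C,c>0$ depend on $d,\kappa,k,\mu,J,\gamma$ and on fixed auxiliary parameters. They never depend on $\Lambda$, $\varepsilon$, $s$ or $\nu$.

### 1.2 Previous results

Bachmann, De Roeck and Fraas [1] assume in addition that $\Phi_0^{(k)}=0$. They construct a unit vector $\tilde\psi(s)\in\operatorname{Ran}P_s$ such that, for $O$ supported in $X$,
$$|\langle O\rangle_{\psi(s)}-\langle O\rangle_{\tilde\psi(s)}|\le C\|O\|\,|X|^2\,(\varepsilon+\varepsilon^{k-d}).\tag{1}$$
The term $\varepsilon$ is absent once the driving has stopped. Their main theorem is the case $k=d+m$. We use the corrected count of derivatives given in [2].

The theorem has been extended to fermions and densities [3], to gap-closing perturbations [4], to infinite volume and bulk gaps [5], and to superpolynomially decaying interactions [6]. All these proofs pay for the full volume of the light cone, which is at least of order $\varepsilon^{-d}$. They give no convergence for $k\le d$. In particular, they do not cover the linear interpolation $(1-s)H_0+sH_1$ started in the ground state, even for $d=1$.

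For $C^\infty$ or Gevrey paths with flat ends, the error is superpolynomially small [1, 6, 7]. A polynomial loss is immaterial there, and that regime is not our subject.

### 1.3 New results

**Theorem 1 (local observables).** Assume (H1)–(H3). There are unit vectors $\tilde\psi(s)\in\operatorname{Ran}P_s$ such that, for every $a>1/2$ and every $O$ supported in $X$,
$$|\langle O\rangle_{\psi(s)}-\langle O\rangle_{\tilde\psi(s)}|\le C_a\sqrt\nu\,\|O\|\,\big(\varepsilon^{l(s)}|X|^{a}+\varepsilon^{k-d/2}|X|^{1/2}\big).$$

This halves the loss in (1) and replaces $|X|^2$ by almost $|X|^{1/2}$. The number $\nu$ is bounded in all examples of [1]. For arbitrary $\nu$ our proof also gives the bound $C\|O\||X|(\varepsilon^l+\varepsilon^{k-d})$. We do not improve the power of $\varepsilon$ for patches at extensive energy.

Next fix $r_0$, and let $o_x$ be supported in $\Lambda(x,r_0)$ with $\|o_x\|\le1$. With the same $\tilde\psi$, define the mean error
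$$\mathcal E(s)=\frac1{|\Lambda|}\sum_{x}\big|\langle o_x\rangle_{\psi(s)}-\langle o_x\rangle_{\tilde\psi(s)}\big|.$$
For a translation-invariant system on a torus with a unique ground state, and translates $o_x$ of one observable, this is the error of that observable.

**Theorem 2 (spatial averages).** Assume (H1)–(H3). Let the patch be narrow, and let $\Lambda$ be a subset of $\mathbb Z^d$ or a $d$-dimensional discrete torus. Then
$$\mathcal E(s)\le C\nu\,(\varepsilon^{l(s)}+\varepsilon^{2k-d}).$$

For $k\ge d$ this is the single-spin rate. So the loss disappears throughout the range in which (1) gives convergence.

For smaller $k$ the loss is removed by a stability condition. Let $\mathbb E_Y$ be the normalized partial trace over $\Lambda\setminus Y$, and set
$$\|A\|_{x,p}=\|A\|+\sup_{r\ge0}(1+r)^p\|A-\mathbb E_{\Lambda(x,r)}A\|.$$

* **(S)** The patch is a simple lowest eigenvalue $E_s$ with unit eigenvector $\Omega_s$. There are $p$ and $C_S$ such that $\sum_xz_x\le C_S(H_s-E_s)$ whenever $z_x=z_x^*$, $z_x\Omega_s=0$ and $\|z_x\|_{x,p}\le1$ for all $x$.

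Condition (S) holds whenever the gap is stable under small perturbations in these norms; see Lemma 5.

**Theorem 3 (stable ground states).** Under (H1)–(H3) and (S), for all $k$ and $d$,
$$\mathcal E(s)\le C\varepsilon^{l(s)},\qquad \langle H_s-E_s\rangle_{\psi(s)}\le C\varepsilon^{2l(s)}|\Lambda|.$$

**Theorem 4 (optimality).** In each case below there is an $\varepsilon$-independent, finite-range, $C^\infty$ interaction on $\mathbb Z^d$ satisfying (H1) and (H3). It has a unique ground state with gap at least $1$ for every $s$ and every finite $\Lambda$. The stated lower bound holds at $s=1$, for all small $\varepsilon$ and all sufficiently large centred cubes $\Lambda$.

* **(a)** For $k>d/2$: (S) holds, and some one-site observable of norm one has error at least $c\,\varepsilon^{k-d/2}$.
* **(b)** For all $k$ and $d$: the interaction is translation invariant, and $\mathcal E(1)\ge c\min(1,\varepsilon^{2k-d})$ for the translates $o_x$ of a one-site projection.
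* **(c)** For $k=1$ and $d\ge2$: $H_s=(1-s)H_0+sH_1$, (S) holds, and some one-site observable of norm one has error at least $c$.

In (a) and (b) the path is constant near $s=1$. In (a) and (c) the observed site depends on $\varepsilon$.

Thus, for ground states, (H1)–(H3) imply a volume-uniform adiabatic theorem **if and only if $k>d/2$**.

**Credit for the methods.** The normal form in Section 3 is a variant of that in [1], built from the filters of [9]. The induction in Lemma 3 is due to Buchholz [10]. Relative bounds such as (S) come from gap stability theory [11].

## 2. Locality

We use the following standard Lieb–Robinson estimates [8]. Let $F(r)=e^{-br}(1+r)^{-q}$ with $b\ge0$ and $q\ge d+1$. Suppose a possibly time-dependent interaction satisfies $\sum_{Z\ni x,y}\|\Psi(Z)\|\le CF(\operatorname{dist}(x,y))$. Then, for $A,B$ with disjoint supports $X,Y$, its Heisenberg evolution obeys
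$$\|[A(t),B]\|\le C\|A\|\|B\|\,e^{C|t|}\sum_{x\in X,\,y\in Y}F(\operatorname{dist}(x,y)).\tag{LR}$$
For $H$ we may take $b=\mu/2$. Commutator bounds give localization, because $\|A-\mathbb E_YA\|\le\sup_U\|[A,U]\|$, where $U$ runs over the unitaries supported outside $Y$.

In the examples we also use this standard consequence [8].

* **(LR′)** For a bounded finite-range interaction on $\mathbb Z^d$ there is $M_0$, independent of the on-site terms, with the following property. For $T\ge1$, delete all terms not contained in $x+[-M_0T,M_0T]^d$. Up to time $T$, this changes the evolution of a norm-one observable at $x$ by $O(e^{-T})$.

A family $(a_x(s))_{x\in\Lambda}$, possibly depending on $\varepsilon$, belongs to $\mathcal L^m$ if it is $C^m$ in $s$ and $\|a_x^{(i)}(s)\|_{x,p}\le C_p$ for all $x$, all $p$ and all $i\le m$. Capital letters denote sums:
$$A=\sum_xa_x,\qquad A_Y=\sum_{x\in Y}a_x.$$
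We also write $A\in\mathcal L^m$. Linear maps and self-adjointness are understood term by term. With $h_x=\sum_{Z\ni x}\Phi(Z)/|Z|$, we have $H\in\mathcal L^{k+1}$.

For a function $f$, the map $f(\operatorname{ad}H)$ multiplies the block $1_{\{E\}}(H)\,a\,1_{\{E'\}}(H)$ by $f(E-E')$.

**Lemma 1.** Let $A,B\in\mathcal L^m$ with $m\le k+1$. Then $\|[a_x,b_y]\|\le C_p(1+\operatorname{dist}(x,y))^{-p}$ for all $p$. Moreover, the following families belong to $\mathcal L^m$:

1. $[B,a_x]$;
2. $e^{itB}a_xe^{-itB}$, for self-adjoint $B$ and $|t|\le1$;
3. $f(\operatorname{ad}H)a_x$, for smooth $f$ that is bounded together with each of its derivatives.

*Proof.* For the first bound, truncate both operators to balls of radius $\operatorname{dist}(x,y)/3$. For the other claims, first take $m=0$. It suffices to approximate each operator in $\Lambda(x,r)$ with error smaller than any power of $1/r$.

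(1) Use the approximation $\sum_{y\in\Lambda(x,r/2)}[\mathbb E_{\Lambda(y,r/2)}b_y,\mathbb E_{\Lambda(x,r)}a_x]$.

(2) Telescope each $b_y$ over balls of integer radius. This writes $B$ as an interaction to which (LR) applies with $b=0$ and every $q$. Truncate $a_x$ to radius $r/2$ and apply (LR).

(3) The same truncation and the exponential form of (LR), used for $r\ge C(1+|t|)$, give
$$\|e^{itH}a_xe^{-itH}\|_{x,p}\le C_p(1+|t|)^p\|a_x\|_{x,p}.$$
The function $f(\omega)/(1+\omega^2)$ and all its derivatives are integrable. It therefore equals $\int w(t)e^{it\omega}dt$ with $w$ bounded and rapidly decreasing. The claim follows from (1) and
$$f(\operatorname{ad}H)a_x=\int w(t)\,e^{itH}\big(a_x+[H,[H,a_x]]\big)e^{-itH}\,dt.$$

For derivatives in $s$, use the Leibniz rule and
$$\partial_s e^{it\operatorname{ad}B}=i\int_0^te^{iu\operatorname{ad}B}\,(\operatorname{ad}B')\,e^{i(t-u)\operatorname{ad}B}\,du.$$
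Each derivative is a finite sum of iterated integrals of compositions of the maps already estimated. For $B=H$ the bounds remain polynomial in $t$. ∎

**Lemma 2 (light cone).** There is $v\ge1$ with the following property. Let $A\in\mathcal L^0$, and let $O$ be supported in $X$. Let $O(t)$ be its evolution under the driven Hamiltonian over a physical time $t\ge0$. If $\ell\ge\max(1,vt)$, then
$$\sum_{x\notin\Lambda(X,\ell)}\|[a_x,O(t)]\|\le C_p\|O\|\,|X|\,\ell^{-p}\quad\text{for all }p.$$

*Proof.* Put $r=\operatorname{dist}(x,X)>\ell$ and truncate $a_x$ to radius $r/2$. For large $v$, (LR) bounds the summand by $\|O\|(C_qr^{-q}+Cr^de^{-\mu r/8})$, for every $q$. Sum this using $|\Lambda(X,r)|\le\kappa|X|(1+r)^d$. ∎

Call an operator *fast* if its blocks between energies $E,E'$ vanish whenever $|E-E'|\le\gamma/2$. The next lemma is the source of the square root in Theorem 1.

**Lemma 3 (fluctuations).** Let $A\in\mathcal L^0$ have self-adjoint fast terms. Then $\|A_YP\|\le C\sqrt{\nu|Y|}$ for every $Y\subset\Lambda$. If the patch is narrow, then also $PA_YP=0$.

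*Proof.* The last claim is immediate. Choose a smooth $f$ equal to $1$ on $(-\infty,-\gamma/2]$ and to $0$ on $[0,\infty)$, and put $L=f(\operatorname{ad}H)A_Y$. Then $A_Y=L+L^*$, and $L$ lowers the energy by more than $\gamma/2$. Lemma 1 gives $\|[L,L^*]\|\le C|Y|$.

Let $Q_n$ be the spectral projection on energies strictly below $\min\operatorname{spec}H+n\gamma/2$. Then $Q_0=0$ and $LQ_n=Q_{n-1}LQ_n$. Therefore
$$\|LQ_n\|^2\le\|L^*Q_{n-1}\|^2,\qquad \|L^*Q_n\|^2\le\|LQ_n\|^2+C|Y|.$$
By induction, both left-hand sides are at most $Cn|Y|$. Finally, $P\le Q_{\lceil2\nu\rceil}$. ∎

## 3. A normal form

Fix a real even $f_0\in C_c^\infty(-\gamma,\gamma)$ equal to $1$ on $[-\gamma/2,\gamma/2]$. Put $f_1(\omega)=i(1-f_0(\omega))/\omega$ and define
$$a^{\rm lo}=f_0(\operatorname{ad}H)a,\qquad a^{\rm hi}=a-a^{\rm lo},\qquad \mathcal Ia=f_1(\operatorname{ad}H)a.$$
These maps preserve self-adjointness and the classes $\mathcal L^m$. The operators $a^{\rm hi}$ and $\mathcal Ia$ are fast, and
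$$[a^{\rm lo},P]=0,\qquad i[\mathcal Ia,H]=a^{\rm hi}.\tag{2}$$

Set $K=-\mathcal IH'\in\mathcal L^k$. Differentiating $[H,P]=0$ and using (2) gives $[H,P'+i[K,P]]=0$. So $P'+i[K,P]$ commutes with $P$. It is also off-diagonal with respect to $P$, and hence
$$P'=-i[K,P].\tag{3}$$

**Lemma 4.** Assume (H1) and (H2). There are self-adjoint families $B_j\in\mathcal L^{k+1-j}$, $1\le j\le k+1$, with $B_1=-K$, such that the following holds. Define
$$A_j=\mathcal IB_j,\quad W=e^{i\varepsilon A_1}\cdots e^{i\varepsilon^kA_k},\quad D=\sum_{j=1}^{k+1}\varepsilon^{j-1}B_j^{\rm lo},\quad B=B_{k+1}^{\rm hi}.$$
Then
$$W^*HW-i\varepsilon W^*W'=H+\varepsilon K+\varepsilon D+\varepsilon^{k+1}B.\tag{4}$$
Moreover, $A_j(s)=0$ for $j<l(s)$. The construction depends on $\Phi$ and $\gamma$, but not on the choice of patch.

*Proof.* Let $W_j$ be the product of the first $j$ factors, and set $G_j=W_j^*HW_j-i\varepsilon W_j^*W_j'$. We show inductively that
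$$G_{j-1}=H+\varepsilon N_j,\qquad N_j=K+\sum_{i<j}\varepsilon^{i-1}B_i^{\rm lo}+\varepsilon^{j-1}B_j.$$
For $j=1$ this holds because $N_1=0$.

Put $\alpha_u=\exp(-iu\varepsilon^j\operatorname{ad}A_j)$. Then
$$G_j=\alpha_1(G_{j-1})+\varepsilon^{j+1}\int_0^1\alpha_u(A_j')\,du.$$
Taylor's formula and (2) give $G_j=G_{j-1}-\varepsilon^jB_j^{\rm hi}+\varepsilon^{j+1}B_{j+1}$, where
$$B_{j+1}=\int_0^1\alpha_u\Big(A_j'-i[A_j,N_j]-\varepsilon^{j-1}(1-u)[A_j,[A_j,H]]\Big)du.\tag{5}$$
By Lemma 1, $B_{j+1}\in\mathcal L^{k-j}$. This completes the induction and proves (4).

Say that a function vanishes to order $n$ at $s$ if its derivatives of order less than $n$ vanish there. The function $H'$ vanishes to order $l-1$, and so do $B_1$ and $A_1$. Every term in (5) contains a factor $A_j$ or $A_j'$, so the order drops by at most one at each step. Thus $A_j$ vanishes to order $l-j$. ∎

## 4. Proofs of Theorems 1 and 2

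Define $\tilde\psi$ by
$$i\varepsilon\tilde\psi'=(H+\varepsilon K+\varepsilon D)\tilde\psi,\qquad\tilde\psi(0)=\psi_0.$$
By (2) and (3), this evolution intertwines the projections $P_s$. In particular, $\tilde\psi(s)\in\operatorname{Ran}P_s$.

By (H3), $W(0)=e^{i\varepsilon^kA_k(0)}$. To absorb this initial mismatch, we add a time interval $-1\le r<0$, on which we set
$$W(r)=e^{i(1+r)\varepsilon^kA_k(0)},\quad B(r)=A_k(0),\quad P_r=P_0,\quad\psi(r)=\tilde\psi(r)=\psi_0.$$
Put $\mathsf H(r)=0$ for $r<0$ and $\mathsf H(r)=H_r/\varepsilon$ for $r\ge0$. On $[-1,1]$ define
$$\phi=W\tilde\psi,\qquad\Pi=WPW^*,\qquad R=WBW^*.$$
By (4),
$$i\psi'=\mathsf H\psi,\qquad i\phi'=(\mathsf H-\varepsilon^kR)\phi,\qquad\psi(-1)=\phi(-1)=\psi_0.$$
The evolution generated by $\mathsf H-\varepsilon^kR$ intertwines the projections $\Pi$, and $\Pi\phi=\phi$. The terms of $R$ obey the $\mathcal L^0$ bounds. Lemma 3 gives
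$$\|R_Y\Pi\|\le C\sqrt{\nu|Y|},\qquad\text{and}\qquad\Pi R_Y\Pi=0\ \text{ for a narrow patch}.\tag{6}$$

Let $U$ be the propagator of $\mathsf H$. Fix $s$ and put $O_r=U(s,r)^*OU(s,r)$. Suppose $i\xi'=(\mathsf H-\varepsilon^kR_Z)\xi$ for some $Z\subset\Lambda$, with $\xi(-1)=\psi_0$. Differentiating $\langle O_r\rangle_{\xi(r)}$ gives
$$\langle O\rangle_{\xi(s)}-\langle O\rangle_{\psi(s)}=-i\varepsilon^k\int_{-1}^s\langle[R_Z(r),O_r]\rangle_{\xi(r)}\,dr.\tag{7}$$
For $O$ supported in $X$, put $Y=\Lambda(X,v/\varepsilon)$. Then $|Y|\le C|X|\varepsilon^{-d}$, and Lemma 2 gives
$$\|[R_{\Lambda\setminus Y}(r),O_r]\|\le C_p\|O\||X|\varepsilon^p.\tag{8}$$

### Proof of Theorem 1

We may assume $\varepsilon^k|X|^{1/2}\le1$, since otherwise the claim is trivial.

Apply (7) with $\xi=\phi$ and $Z=\Lambda$. Since $\Pi\phi=\phi$,
$$|\langle[R_Y,O_r]\rangle_\phi|\le2\|O\|\,\|R_Y\Pi\|.$$
Using (6), and (8) with $p=k$, we obtain
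$$|\langle O\rangle_{\phi(s)}-\langle O\rangle_{\psi(s)}|\le C\sqrt\nu\,\|O\|\,\varepsilon^{k-d/2}|X|^{1/2}.$$

It remains to remove $W(s)$, which we do one factor at a time. Only the factors with $j\ge l$ are nontrivial. For $S=W_{j-1}e^{itA_j}$ with $0\le t\le\varepsilon^j$,
$$\partial_t\langle S^*OS\rangle_{\tilde\psi}=-i\langle[A_j,S^*OS]\rangle_{\tilde\psi}.$$
Split $A_j$ into the terms indexed by $\Lambda(X,\ell)$ and the rest. Apply Lemma 3 to the first part. For the second, apply Lemma 2 at time zero to $SA_jS^*\in\mathcal L^0$. For every $\ell\ge1$ this gives
$$|\langle O\rangle_{\phi(s)}-\langle O\rangle_{\tilde\psi(s)}|\le C_p\,\varepsilon^l\|O\|\big(\sqrt{\nu|X|\ell^d}+|X|\ell^{-p}\big).\tag{9}$$
Choose $\ell=|X|^{(2a-1)/d}$ and $p$ large. ∎

Using the trivial bound $\|A_Y\|\le C|Y|$ in place of Lemma 3, and $\ell=1$, gives the $\nu$-independent estimate stated after Theorem 1.

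### Proof of Theorem 2

We first refine the comparison of $\psi$ and $\phi$ for self-adjoint $O$. Let $\xi$ solve
$$i\xi'=(\mathsf H-\varepsilon^kR_{\Lambda\setminus Y})\xi,\qquad \xi(-1)=\psi_0.$$
By (7) and (8), the expectations of $O$ in $\xi(s)$ and $\psi(s)$ differ by at most $C_p\|O\||X|\varepsilon^{k+p}$.

Unlike $\psi$, the vector $\xi$ can be compared with $\phi$ in norm. Put $\delta=\xi-\phi$ and $\eta=\varepsilon^k\sup_r\|R_Y\Pi\|$. Then $\delta(-1)=0$ and
$$i\delta'=(\mathsf H-\varepsilon^kR_{\Lambda\setminus Y})\delta+\varepsilon^kR_Y\phi=(\mathsf H-\varepsilon^kR)\delta+\varepsilon^kR_Y\xi.$$
The first form gives $\|\delta\|\le2\eta$. In the second form, the homogeneous evolution intertwines $\Pi$, and $\Pi R_Y\xi=\Pi R_Y\delta$ by (6). Hence $\|\Pi\delta\|\le4\eta^2$.

Now
$$\langle O\rangle_\xi-\langle O\rangle_\phi=2\operatorname{Re}\langle\delta,O\phi\rangle+\langle\delta,O\delta\rangle,$$
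and the modulus of this is at most $4\eta\|(1-\Pi)O\Pi\|+12\eta^2\|O\|$. Therefore
$$|\langle O\rangle_\psi-\langle O\rangle_\phi|\le C\varepsilon^k\sqrt{\nu|Y|}\,\|(1-\Pi)O\Pi\|+C_p\|O\|\big(\nu\varepsilon^{2k}|Y|+\varepsilon^{k+p}|X|\big).\tag{10}$$

By taking real and imaginary parts, we may assume that each $o_x$ is self-adjoint. By changing signs, we may assume $\langle o_x\rangle_{\psi(s)}\ge\langle o_x\rangle_{\phi(s)}$.

Partition $\Lambda$ by a grid of cubes of side $\lceil1/\varepsilon\rceil$. For each nonempty piece $Q$, apply (10) to $O=\sum_{x\in Q}o_x$, with $X=\Lambda(Q,r_0)$ and the corresponding set $Y=Y_Q$. We have $|X|\le|Y_Q|\le C\varepsilon^{-d}$. Each site lies in boundedly many $Y_Q$, so $\sum_Q|Y_Q|\le C|\Lambda|$. By (2) and Lemma 3,
$$\|(1-\Pi)O\Pi\|\le\|(W^*OW)^{\rm hi}P\|\le C\sqrt{\nu|Q|}.$$
With $p=d$, the right side of (10) is thus at most
$$C\nu\big(\varepsilon^k|Y_Q|+\varepsilon^{2k-d}|Q|\big).$$
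Sum over $Q$, and apply (9) with $\ell=1$ to each $o_x$. ∎

## 5. Stable ground states

**Lemma 5.** Let the patch be a simple lowest eigenvalue. Each of the following conditions, with constants uniform in $s$ and $\Lambda$, implies (S).

1. There are $p$ and $t_0>0$ such that the lowest eigenvalue of $H_s+t\sum_xz_x$ is simple whenever $|t|\le t_0$, $z_x=z_x^*$ and $\|z_x\|_{x,p}\le1$.
2. $\Omega_s$ is a product vector and $H_s-E_s\ge c\sum_yn_y$, where $n_y$ projects onto the orthogonal complement of its factor at $y$.

*Proof.* (1) If every $z_x$ annihilates $\Omega$, then $E$ is an eigenvalue for all $t$. By continuity and simplicity, it remains the lowest one for $|t|\le t_0$. Hence $t_0\sum z_x\le H-E$.

(2) Take $p=d+4$ and fix $z=z_x$ as in (S). Let $q_r=\prod_{y\in\Lambda(x,r)}(1-n_y)$ for integers $r\ge0$, and let $q_{-1}=1$. Since $\Omega$ is a product vector and $z\Omega=0$,
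$$\|(\mathbb E_{\Lambda(x,r)}z)q_r\|=\|(\mathbb E_{\Lambda(x,r)}z)\Omega\|\le(1+r)^{-p}.$$
Thus $\|zq_r\|\le2(1+r)^{-p}$.

The projections $\pi_r=q_{r-1}-q_r$ sum to $1-|\Omega\rangle\langle\Omega|$, and
$$\|\pi_rz\pi_{r'}\|\le C(1+r)^{-p/2}(1+r')^{-p/2}.$$
Cauchy–Schwarz gives $z\le C\sum_r(1+r)^{2-p}\pi_r$. Use $\pi_r\le\sum_{y\in\Lambda(x,r)}n_y$ and sum over $x$. ∎

### Proof of Theorem 3

Put $\bar H=H-E\ge0$. For self-adjoint $A\in\mathcal L^0$ and real $t$, Taylor's formula and Lemma 1 give
$$\|e^{-itA}\bar He^{itA}-\bar H+it[A,H]\|\le Ct^2|\Lambda|.$$
The conjugated operator is nonnegative. Using both signs of $t$, we obtain
$$\pm it[A,H]\le\bar H+Ct^2|\Lambda|,\qquad e^{-itA}\bar He^{itA}\le2\bar H+Ct^2|\Lambda|.\tag{11}$$

Let $\chi=W^*\psi$ and $e(s)=\langle\bar H\rangle_\chi$. Since $\chi(0)=e^{-i\varepsilon^kA_k(0)}\psi_0$, (11) gives $e(0)\le C\varepsilon^{2k}|\Lambda|$.

By (4), (2) and $E'=\langle H'\rangle_\Omega$,
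$$e'=\Big\langle\sum_xz_x+i\varepsilon^k[B,H]\Big\rangle_\chi,\qquad z_x=(h_x')^{\rm lo}-\langle h_x'\rangle_\Omega+i[d_x,H],$$
where $d_x$ are the terms of $D$. For every operator $a$ we have $a^{\rm lo}\Omega=\langle a\rangle_\Omega\Omega$. Hence $z_x\Omega=0$.

Condition (S) and (11) now give $e'\le Ce+C\varepsilon^{2k}|\Lambda|$. By Grönwall's inequality,
$$e(s)\le C\varepsilon^{2k}|\Lambda|.$$
Applying the second inequality in (11) to each factor of $W$ proves the energy bound.

For the mean error, take each $o_x$ self-adjoint, with the sign that makes its error nonnegative. Put $a_x=W^*o_xW$. Then
$$A-\langle A\rangle_\Omega=\sum_x\big(a_x^{\rm lo}-\langle a_x\rangle_\Omega\big)+i[\mathcal IA,H].$$
By (S), and by (11) with $t=\varepsilon^k$, the expectation of this operator in $\chi$ is at most
$$Ce+\varepsilon^{-k}e+C\varepsilon^k|\Lambda|\le C\varepsilon^k|\Lambda|.$$
Finally, $\langle a_x\rangle_\chi=\langle o_x\rangle_\psi$ and $\|a_x-o_x\|\le C\varepsilon^l$. ∎

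## 6. Proof of Theorem 4

Throughout this section, $T=1/\varepsilon$ is large.

### 6.1 Creating rare excitations

For a qubit, put
$$|0_\theta\rangle=\cos\theta|0\rangle+\sin\theta|1\rangle,\qquad|1_\theta\rangle=-\sin\theta|0\rangle+\cos\theta|1\rangle,\qquad m(\theta)=|1_\theta\rangle\langle1_\theta|.$$
Fix $\theta\in C^\infty[0,1]$ that vanishes on $[1/3,1]$, with $\theta^{(i)}(0)=0$ for $1\le i<k$ and $\theta^{(k)}(0)=1$.

**Lemma 6.** Under the Hamiltonian $m(\pm\theta(s))$, the initial ground state evolves by time $s=1/2$ into $\alpha|0\rangle\pm\beta|1\rangle$, where $|\beta|=\varepsilon^k+O(\varepsilon^{k+1})$.

*Proof.* In the moving basis, the coefficients satisfy
$$c_0'=\theta'c_1,\qquad c_1'=-\theta'c_0-i\varepsilon^{-1}c_1,\qquad (c_0,c_1)(0)=(1,0).$$
Reversing the sign of $\theta$ reverses the sign of $c_1$.

Define $z=\sum_{j=1}^{k+1}\varepsilon^jz_j$ by
$$z_1=i\theta',\qquad z_{j+1}=iz_j'+i\theta'\sum_{a+b=j}z_az_b.$$
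Then $z'+i\varepsilon^{-1}z+\theta'(1+z^2)=O(\varepsilon^{k+1})$. Also $z(0)=(i\varepsilon)^k+O(\varepsilon^{k+1})$ and $z(1/2)=0$.

The function $w=c_1-zc_0$ satisfies
$$w'=-(i\varepsilon^{-1}+\theta'z)w+O(\varepsilon^{k+1}).$$
Since $z=O(\varepsilon)$, we get $|\beta|=|w(1/2)|=|z(0)|(1+O(\varepsilon))+O(\varepsilon^{k+1})$. ∎

*Remark.* The conclusion also holds for $\theta_\varepsilon(s)=\varepsilon^{k+1}\zeta(s)\sin(s/\varepsilon)$, where $\zeta\in C_c^\infty(0,1/3)$ and $\int\zeta=2$. In that case $c_0=1+O(\varepsilon^{2k})$, and $|\beta|=|\int\theta_\varepsilon'c_0e^{is/\varepsilon}ds|=\varepsilon^k+O(\varepsilon^{k+1})$.

These paths are bounded in $C^{k+1}$ and may replace $\theta$ in (a) and (b). So the uniform bounds in Theorems 1 and 2 remain optimal for paths that are constant near both endpoints.

### 6.2 An avalanche: proof of (b)

The idea is that each excitation grows a string of length of order $T$. Each site of that string then seeds a string in the next coordinate direction.

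**The model.** Let $q=\min(d,2k)$. Put qubits labelled $0,\dots,q$ at each site of $\mathbb Z^d$, and call the label the layer. Set $n^0_x=m(\theta(s))$ on qubit $(x,0)$. For $j\ge1$, set $n^j_x=|1\rangle\langle1|$ on qubit $(x,j)$, and
$$a^j_x=1-(1-n_x^{j-1})(1-n^j_{x-e_j}).$$
Choose smooth functions $g_1,\dots,g_q\ge0$ of integral one. Their supports are to be disjoint, contained in $(1/2,1)$, and in increasing order. Define
$$H_s=\sum_xn^0_x+\sum_{j=1}^q\sum_xn^j_x(1-a^j_x)+\sum_{j=1}^qg_j(s)\sum_xa^j_x\,(1-n^j_{x+e_j})\,(1-\sigma^{\rm x}_{x,j}).$$
To specify $\Phi$, expand the term centred at $x$ in monomials of the occupation numbers of the neighbouring sites. Assign each monomial to the set consisting of $x$ and the neighbours that occur in it. This interaction is translation invariant. Restricting it to $\Lambda$ means summing over $x\in\Lambda$ and setting $n=0$ outside $\Lambda$.

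**The gap.** All terms are nonnegative and annihilate the empty configuration. The first two sums consist of commuting projections.

In a nonempty configuration, consider the lowest occupied layer $j$. If $j=0$, the first sum is at least $1$. Otherwise, some site $x$ is occupied in layer $j$ while $x-e_j$ is not. There $a^j_x=0$, so the second sum is at least $1$. The ground state is therefore unique, with gap at least $1$.

**The dynamics.** Until $s=1/2$, the layers $j\ge1$ stay empty and layer $0$ evolves as in Lemma 6.

While $g_j\ne0$, only the occupations in layer $j$ change. A flip at $x$ requires $a^j_x=1$ and $n^j_{x+e_j}=0$, and layer $j+1$ is still empty. So the second sum in $H_s$ remains zero.

Given the configuration of layer $j-1$, which we call the *seeds*, the lines of layer $j$ in direction $e_j$ evolve independently. Each starts empty and evolves by $e^{-iTV}$, where
$$V=\sum_xa_x(1-n_{x+1})(1-\sigma_x^{\rm x}).$$
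The amplitude of a final configuration is, up to a phase, the product of its layer-$0$ amplitude and these conditional amplitudes. The final distribution can therefore be sampled layer by layer and line by line, starting from independent seeds of probability $|\beta|^2$.

In this sampling, $n_x^{j-1}$ depends only on randomness in $x+\operatorname{span}(e_1,\dots,e_{j-1})$. Consequently, the seeds along any line in direction $e_j$ are independent.

**One line.** Consider the site $0$ of a line, and suppose $I=[-M_0T,M_0T]$ lies in $\Lambda$. By (LR′), we may restrict to $I$ with error $O(e^{-T})$, uniformly in the seeds. If $I$ contains no seed, nothing happens.

Suppose $I$ contains exactly one seed, at $-y$ with $0\le y\le T$. The accessible configurations are the strings occupying $-y,\dots,-y+\ell-1$, with $\ell\ge0$. On them, $V$ is the graph Laplacian of a path in the variable $\ell$. Site $0$ is occupied if $\ell>T$.

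For large $M_0$, comparison of the exponential series replaces the path by $\mathbb N_0$, with error $O(e^{-T})$. Reflection under $\ell\mapsto-1-\ell$ then gives the free evolution on $\mathbb Z$. Its dispersion is $2-2\cos p$, and the initial vector is $(\delta_0+\delta_{-1})/\sqrt2$.

In Fourier space, $e^{it\ell/T}$ is a shift by $t/T$. The characteristic function of $\ell/T$ at time $T$ therefore converges to
$$\int_{-\pi}^\pi e^{2it\sin p}\,\frac{1+\cos p}{2\pi}\,dp.$$
Under this probability measure, the set $\{|2\sin p|>1\}$ has mass $2/3$. So, for large $T$, site $0$ is occupied with probability at least $1/2$.

**Induction.** We claim that, for $0\le j\le q$,
$$c\,\varepsilon^{2k-j}\le\langle n^j_x\rangle_{\psi(1)}\le C\varepsilon^{2k-j}$$
whenever $x$ is farther than $jM_0T$ from the complement of $\Lambda$. For $j=0$ this is Lemma 6.

Assume the claim for $j-1$. The probability that $I$ contains a seed is at most $CT\varepsilon^{2k-j+1}$, which gives the upper bound.

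Since $j\le2k$, each seed has probability at most $C/T$. By independence, with probability at least $cT\varepsilon^{2k-j+1}$ there is exactly one seed in $I$ and it lies in $[-T,0]$. This gives the lower bound.

The ground state expectation of $n^q_x$ is zero. Taking $o_x=n^q_x$ proves (b). ∎

### 6.3 Focusing: proof of (a)

Fix signs $\tau_x\in\{\pm1\}$, $x\in\mathbb Z^d$, in which every finite pattern occurs somewhere.

**Lemma 7.** Let $\Theta$ be a smooth real function on the $d$-torus whose Hessian at $0$ is invertible. Suppose $\Gamma\in\ell^1(\mathbb Z^d)$ satisfies $\operatorname{Re}(e^{iT\Theta}\hat\Gamma)\ge b>0$ everywhere. Then $\|\Gamma\|_1\ge cbT^{d/2}$. Moreover, for some $x_0$,
$$\Big|\sum_y\Gamma(x_0-y)\tau_y\Big|\ge\tfrac13\|\Gamma\|_1.$$

*Proof.* Choose a nonzero smooth $\zeta\ge0$ supported sufficiently near $0$. Stationary phase [12] gives
$$\sup_x\Big|\int\zeta(p)e^{iT\Theta(p)-ip\cdot x}dp\Big|\le CT^{-d/2}.$$
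Hence $b\int\zeta\le|\int\zeta e^{iT\Theta}\hat\Gamma|\le CT^{-d/2}\|\Gamma\|_1$.

One of $\operatorname{Re}\Gamma$ and $\operatorname{Im}\Gamma$ has $\ell^1$ norm at least $\|\Gamma\|_1/2$. Choose $x_0$ so that the signs $\tau$ match its signs on a sufficiently large finite set. ∎

Put one qubit at each site, and let $S_{xy}$ be the swap. Take $g\ge0$ in $C_c^\infty(1/2,1)$ with $\int g=1$, and set
$$H_s=\sum_xm_x(\tau_x\theta(s))+g(s)\sum_{\langle xy\rangle}(1-S_{xy}).$$
The ground state is a product vector of energy zero, and $H_s\ge\sum_xm_x$. So the gap is at least $1$, and (S) holds by Lemma 5.

Take $\Theta(p)=\sum_i(2-2\cos p_i)$ and $\hat\Gamma=e^{-iT\Theta}$. Choose $x_0$ by Lemma 7. By (LR′), we may restrict to $Q=x_0+[-M_0T,M_0T]^d$.

At $s=1/2$ the state is $\bigotimes_{y\in Q}(\alpha|0\rangle+\tau_y\beta|1\rangle)$. Put
$$u=|Q||\beta|^2\le C\varepsilon^{2k-d},$$
which tends to zero. The component with at least two excitations has norm at most $u$.

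The later evolution conserves the number of excitations. Up to a phase, a single excitation evolves for time $T$ under the graph Laplacian of $Q$. For large $M_0$, comparison of the exponential series shows that row $x_0$ of this propagator equals $\Gamma(x_0-\cdot)$ up to $O(e^{-T})$ in $\ell^1$.

For $O=|0\rangle\langle1|$ at $x_0$, it follows that
$$|\langle O\rangle_{\psi(1)}|\ge c|\alpha|^{2|Q|}|\beta|T^{d/2}-3u-O(e^{-T})\ge c'\varepsilon^{k-d/2}.$$
The ground state expectation of $O$ is zero. ∎

### 6.4 Linear interpolation: proof of (c)

It suffices to treat $d=2$, since in higher dimensions we can stack independent planes.

**The model.** Put two qubits $(x,1),(x,2)$ at each site. Let $\lambda_1=M$ and $\lambda_2=M+\Delta$. We will first choose $\Delta$ large and then $M$ large, both independently of $\varepsilon$. Define
$$H_s=-\frac12\sum_{x,i}\lambda_i(\sigma^{\rm z}_{x,i}+s\,\sigma^{\rm x}_{x,i})+sV,\qquad V=\sum_{\langle xy\rangle}\tau_x\tau_y\sum_{i,j=1}^2(-1)^{i+j}\big(S_{(x,i),(y,j)}-1\big).$$
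This is affine in $s$.

In this subsection, let $\rho=\sqrt{1+s^2}$ and $\theta=\frac12\arctan s$. Up to a scalar $E_s$,
$$H_s-E_s=\rho\sum_{x,i}\lambda_im_{x,i}(\theta)+sV.$$
This operator commutes with $N=\sum m_{x,i}(\theta)$. Since $0\le1-S_{ab}\le2(m_a+m_b)$, we have $\pm V\le16N$. The sector $N=n$ thus has energies in
$$\big[\,n(\rho M-16),\ n(\rho M+\rho\Delta+16)\,\big].$$
For large $M$, the sectors $N=0$ and $N=1$ are narrow patches with $\gamma=M/2$ and bounded $\nu$. Call their projections $P^0$ and $P^1$. The ground state is $\Omega_s=\bigotimes|0_\theta\rangle$, and (S) holds by Lemma 5.

**One excitation.** Use the basis $|x,i\rangle_s$ in which only qubit $(x,i)$ is in the state $|1_\theta\rangle$. The diagonal terms of $V$ cancel. After conjugation by the signs $\tau_x$, the one-excitation Hamiltonian on $\mathbb Z^2$ has symbol
$$\hat h(p,s)=\rho M+\rho\begin{pmatrix}0&0\\0&\Delta\end{pmatrix}+s\,t(p)\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad t(p)=2\cos p_1+2\cos p_2.$$
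Let $\hat\Gamma(p)$ be the first component at $s=1$ of the solution of $i\varepsilon f'=\hat hf$ with initial value $w=(1/(2\lambda_1),1/(2\lambda_2))^{\mathsf T}$.

For large $\Delta$, the two eigenvalues are uniformly separated. Real unit eigenvectors $v_1,v_2$ lie within $C/\Delta$ of the standard basis and equal it at $s=0$. Let $\Theta(p)$ be the integral over $s$ of the lower eigenvalue. The two-level adiabatic theorem [13] gives, uniformly in $p$,
$$|e^{iT\Theta(p)}\hat\Gamma(p)-w_1|\le Cw_1/\Delta+O(\varepsilon)\le w_1/2,$$
once $\Delta$ is fixed large and $\varepsilon$ is small.

Up to an additive constant, $\Theta$ is independent of $M$. It is a function of $t(p)$, with derivative $\int_0^1s\,((1,-1)\cdot v_1)^2ds>0$. Its Hessian at $p=0$ is therefore invertible. Lemma 7 gives a site $x_0$ such that
$$\varepsilon\Big|\sum_y\Gamma(x_0-y)\tau_y\Big|\ge c_*/M,\tag{12}$$
where $c_*>0$ is independent of $M$.

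**Reduction to one excitation.** By (LR′), we may restrict to $Q=x_0+[-M_0T,M_0T]^2$. Since $M_0$ is independent of the on-site terms,
$$u:=\varepsilon^2|Q|/M^2\le C_*/M^2,$$
with $C_*$ independent of $M$. Below, the terms $O(\varepsilon)$ may depend on $M$.

Apply Lemma 4 with $k=2$. This is allowed, since that lemma does not use (H3).

At $s=0$, the operator $V$ changes the energy only by $0$ or $\pm\Delta$, so $\mathcal IV=0$. The operator $\sigma^{\rm x}_{x,i}$ changes it by $\pm\lambda_i$. Hence
$$A_1(0)=\mathcal I^2H'_0=\sum_{x,i}\frac{\sigma^{\rm x}_{x,i}}{2\lambda_i}.$$
The fourth-moment bound for independent signs gives $\|A_1(0)^2\Omega_0\|\le\sqrt3\,|Q|/(2M^2)$.

Let $\chi=W^*\psi$, and let $\xi$ solve
$$i\varepsilon\xi'=(H+\varepsilon K+\varepsilon D)\xi,\qquad\xi(0)=\Omega_0-i\varepsilon A_1(0)\Omega_0.$$
This evolution intertwines both $P^0$ and $P^1$, so $\xi$ stays in $\operatorname{Ran}(P^0+P^1)$. By Lemma 3, the operators $\varepsilon^2A_2$ and $\varepsilon^2B$ have norm $O(\varepsilon^2|Q|^{1/2})=O(\varepsilon)$ on that subspace.

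Since $\chi(0)=e^{-i\varepsilon^2A_2}e^{-i\varepsilon A_1}\Omega_0$, Taylor's formula gives $\|\chi(0)-\xi(0)\|\le u+O(\varepsilon)$. Duhamel's formula and (4) then give
$$\|\chi(1)-\xi(1)\|\le u+O(\varepsilon).\tag{13}$$

We now compute $\xi$. Both $K$ and $K^{\rm lo}$ are fast, so for $n=0,1$,
$$P^n(K+D)P^n=\varepsilon P^n\tilde DP^n,\qquad\tilde D=B_2^{\rm lo}+\varepsilon B_3^{\rm lo}.$$
By (S), $\pm(\tilde D-\langle\tilde D\rangle_\Omega)\le C(H-E)$. In both sectors, the compressed generator is therefore $H-E$, plus a common scalar, plus an operator of norm $O(\varepsilon^2)$.

The moving bases $\Omega_s$ and $|x,i\rangle_s$ produce no further terms, because their $s$-derivatives change $N$ by one. So, up to a common phase and an error $O(\varepsilon)$,
$$\xi(1)=\Omega_1+\sum_{x,i}c_{x,i}|x,i\rangle_1,$$
where $c$ evolves under the one-excitation Hamiltonian in $Q$ from the initial data $c_x=-i\varepsilon w$.

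For large $M_0$, comparison of the Dyson series in the hopping on $Q$ and on $\mathbb Z^2$ gives
$$c_{x_0,1}=-i\varepsilon\,\tau_{x_0}\sum_y\Gamma(x_0-y)\tau_y+O(e^{-T}).$$

Take $O=|0_{\theta(1)}\rangle\langle1_{\theta(1)}|$ on qubit $(x_0,1)$. Its ground state expectation is zero, and $\|W^*OW-O\|=O(\varepsilon)$. By (12) and (13),
$$|\langle O\rangle_{\psi(1)}|\ge\frac{c_*}{M}-\frac{3C_*}{M^2}-O(\varepsilon).$$
For a sufficiently large fixed $M$, this stays bounded away from zero as $\varepsilon\to0$. ∎
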